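\documentclass[superscriptaddress,twocolumn,prl]{revtex4-1}
\usepackage{amsmath}

\begin{document}
\title{An Improved Limit on Vector-Mediated Violation of the Equivalence Principle Towards the Sun}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound violations of the Equivalence Principle towards the Sun caused by a long-range vector boson coupled to any anomaly-free combination of baryon number and the three lepton numbers. Published satellite and neutrino data give $|\eta_{\odot,Be-Al}|\leq3.0\times10^{-15}$ at 95\% confidence for every choice of charges, including those for which the Earth is neutral. For these forces the limit is a factor of 70 below the best torsion balance result. It is indirect and does not apply to scalar forces.
\end{abstract}

\maketitle

\textit{Introduction} - General Relativity rests on the Equivalence Principle (EP), according to which all test bodies fall alike. A new long-range force would spoil this by giving two bodies different accelerations $a_1$ and $a_2$, and hence a nonzero E\"otv\"os parameter
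\begin{equation}
\eta=2\,\frac{a_1-a_2}{a_1+a_2}.
\end{equation}

With the Earth as the source, MICROSCOPE found $\eta_{\oplus,Ti-Pt}=(-1.5\pm2.3\pm1.5)\times10^{-15}$ \cite{Microscope}. Tests towards the Sun are less precise. Lunar laser ranging gives $(-2.1\pm2.4)\times10^{-14}$ for the Earth and Moon \cite{LLR} (see also Ref.~\cite{Ke}). For laboratory materials the best limit is that of Ross \textit{et al.} \cite{Ross}, $\eta_{\odot,Be-Al}\leq2.1\times10^{-13}$ at 95\% confidence. The satellite result does not supersede these tests. For one ratio of proton and neutron charges the Earth is neutral while the hydrogen-rich Sun is not, which is why several sources are used \cite{Wagner}.

Neutrino oscillations also constrain long-range forces, as first noted in Refs.~\cite{JM,GM}. Limits have been set with solar \cite{GG,BDJ} and atmospheric \cite{Garg,CB} neutrinos. The closest work to ours is the global fit of Coloma, Gonzalez-Garcia, and Maltoni \cite{Coloma}, who surveyed about $10^4$ discrete charge assignments and compared several with EP tests. These limits apply to one assignment at a time.

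Here we derive a limit on $\eta_{\odot,Be-Al}$ that holds over the whole continuous family of charges. Anomaly cancellation ties the charge of a hydrogen atom to a difference of neutrino charges. As a result, solar neutrinos constrain all the forces that could hide from MICROSCOPE. To our knowledge no such uniform limit has been given before.

\textit{Model} - On neutral matter, a very light gauge boson is expected to couple to baryon and lepton numbers \cite{Fayet90}. We consider one boson, of range $\lambda\geq10$~AU, coupled to
\begin{equation}
q=nB+l_eL_e+l_\mu L_\mu+l_\tau L_\tau
\end{equation}
with real coefficients. Two bodies have interaction energy $+Gu^2q_1q_2e^{-r/\lambda}/r$, where $u$ is the atomic mass unit and $\hbar=c=1$. We assume that only ordinary matter sources the field and that it is not screened (see Ref.~\cite{Costa} for models where it is). A neutron has charge $n$ and a hydrogen atom has charge $h=n+l_e$. We choose the overall sign so that $h\geq0$ and write $t=n/h$, with $t=\infty$ for $h=0$.

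Cancellation of the electroweak anomaly requires
\begin{equation}
\mathcal A\equiv3n+l_e+l_\mu+l_\tau=0 .
\end{equation}
We need only $|\mathcal A|\leq10^{-9}$. This also covers anomalous currents, provided the fermions that cancel the anomaly are heavy and do not owe their masses to electroweak breaking. In that case the LEP limit on $Z$ decay to a photon and the boson gives $\frac12\sqrt{4\pi G}\,u|\mathcal A|\lambda<3.2~\text{TeV}^{-1}$, approximately \cite{DLP}, so $|\mathcal A|$ is below $10^{-11}$. Neutrino masses lead to related bounds \cite{Dror}, which we do not use.

Let $\hat q=q/\mu$, where $\mu$ is the mass in units of $u$. The compositions tabulated in Ref.~\cite{Fayet19} give
\begin{align}
\eta_{\oplus,Ti-Pt}&=(0.05625\,n-0.05704\,h)\,\hat q_\oplus,\label{etaE}\\
\eta_{\odot,Be-Al}&=(0.03797\,h-0.03593\,n)\,\hat q_\odot F,\label{etaS}
\end{align}
where $\hat q_\oplus=0.4870\,h+0.5138\,n$ and $F=(1+r/\lambda)e^{-r/\lambda}\leq1$. Solar matter with hydrogen mass fraction $X$ has
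\begin{equation}
\hat q/h=0.9922\,X+0.4997\,(1-X)(1+t),\label{qX}
\end{equation}
where heavier elements are counted with helium.

We use only coarse properties of the standard solar model \cite{SSM}. The fraction $X$ rises outwards from a central value of at least 0.34, and its mass average lies between 0.66 and 0.70. The central escape speed is below 1400~km/s. At least 99\% of $^7$Be neutrinos are made within $0.2R_\odot$. Table~\ref{sun} lists the remaining inputs.

\begin{table}[b]
\caption{Lower bounds on the mass and hydrogen fraction of four solar shells. The last column follows from Eq.~(\ref{qX}) at $t=-2$ and remains a lower bound for larger $t$.}
\label{sun}
\begin{ruledtabular}
\begin{tabular}{cccc}
$r/R_\odot$ & Mass$/M_\odot$ & $X$ & $\hat q/h$\\ \hline
0.1--0.2 & 0.25 & 0.47 & 0.201\\
0.2--0.3 & 0.26 & 0.64 & 0.455\\
0.3--0.5 & 0.27 & 0.68 & 0.514\\
0.5--1.0 & 0.10 & 0.68 & 0.514
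\end{tabular}
\end{ruledtabular}
\end{table}

A neutrino of flavor $\alpha$ has potential energy $l_\alpha\Phi$, where
\begin{equation}
\Phi(\mathbf x)=Gu\int d^3x'\,\rho\,\hat q\,\frac{e^{-|\mathbf x-\mathbf x'|/\lambda}}{|\mathbf x-\mathbf x'|}.
\end{equation}
Up to a multiple of the identity, the flavor Hamiltonian is $H=H_{\rm vac}+\text{diag}(W,D/2,-D/2)$, with
\begin{equation}
W=V_{CC}+\tfrac12(3h-\mathcal A)\Phi,\qquad D=(l_\mu-l_\tau)\Phi .\label{WD}
\end{equation}
Here $V_{CC}\geq0$ is the usual matter potential, and we used $2l_e-l_\mu-l_\tau=3h-\mathcal A$. Thus $W$ measures the charge of hydrogen, while $D$ is a free parameter that no EP test constrains.

We assume three neutrinos, with either mass ordering and any CP phase $\delta$. Writing $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$, we let the vacuum parameters lie anywhere in
\begin{gather}
0.28\leq s_{12}^2\leq0.335,\quad s_{13}^2\leq0.024,\quad 0.4\leq s_{23}^2\leq0.6,\nonumber\\
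7.1\leq\Delta m^2_{21}/(10^{-5}\,\text{eV}^2)\leq7.9,\nonumber\\
2.3\leq|\Delta m^2_{31,32}|/(10^{-3}\,\text{eV}^2)\leq2.6 .\label{ranges}
\end{gather}
These ranges extend about $3\sigma$ or more from the measured values \cite{JUNO,NuFIT}. We take them as an input and do not refit them.

Define $\nu_a=c_{23}\nu_\mu-s_{23}\nu_\tau$ and $\nu_b=s_{23}\nu_\mu+c_{23}\nu_\tau$. For energy $E$, let $\Delta_s=\Delta m^2_{21}/2E$, $\Delta_a=\Delta m^2_{31}/2E-s_{12}^2\Delta_s$, and $\kappa=\frac12D\cos2\theta_{23}$. After subtracting $s_{12}^2\Delta_s$ from the diagonal,
\begin{align}
H_{ee}&=W+\Delta_as_{13}^2, & H_{ea}&=\Delta_ss_{12}c_{12}c_{13},\nonumber\\
H_{aa}&=\Delta_s\cos2\theta_{12}+\kappa, & H_{eb}&=\Delta_as_{13}c_{13}e^{-i\delta},\nonumber\\
H_{bb}&=\Delta_ac_{13}^2-\kappa,\label{H}
\end{align}
and $H_{ab}=\frac12D\sin2\theta_{23}-\Delta_ss_{12}c_{12}s_{13}e^{-i\delta}$. We call the $\mu\tau$ block $M$, and the column that couples it to $\nu_e$ we call $w$. The eigenvalues of $H_{\rm vac}$ span at most $\Delta=2.6\times10^{-3}\,\text{eV}^2/2E$, and Eq.~(\ref{H}) gives $\|w\|\leq0.16\,\Delta$. We quote potentials in peV ($10^{-12}$~eV).

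\textit{Analysis} - Let $t_1=0.03797/0.03593\simeq1.057$. We treat separately the charge ratios outside and inside the window
\begin{equation}
-2<t<t_1 .\label{window}
\end{equation}
It contains both zeros of Eq.~(\ref{etaE}): $t=-0.948$, where the Earth is neutral, and $t=1.014$, where the two satellite test masses have equal $\hat q$.

Outside the window $\eta_{\oplus,Ti-Pt}\geq0$. The MICROSCOPE likelihood, taken as a Gaussian of width $2.75\times10^{-15}$ and restricted to this sign as in Ref.~\cite{Fayet25}, gives $\eta_{\oplus,Ti-Pt}\leq4.5\times10^{-15}$ at 95\% confidence. This is more conservative than the upper end of the two-sided interval, $3.9\times10^{-15}$.

The ratio of Eq.~(\ref{etaS}) to Eq.~(\ref{etaE}) is $F$ times a test-body factor times $\hat q_\odot/\hat q_\oplus$. The last two are monotonic in $t$ on each side of the window, so their endpoint values bound them. Their magnitudes are at most 0.639 and 1 for $t\geq t_1$, and at most 0.648 and 1.008 for $t\leq-2$. Therefore
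\begin{equation}
|\eta_{\odot,Be-Al}|\leq0.66\,\eta_{\oplus,Ti-Pt}<3.0\times10^{-15}.\label{outside}
\end{equation}

Inside the window, Eqs.~(\ref{etaS}) and (\ref{qX}) give a positive $\eta_{\odot,Be-Al}$ that is largest at $t=-2$ and mean $X=0.70$:
\begin{equation}
0\leq\eta_{\odot,Be-Al}\leq0.060\,h^2 .\label{inside}
\end{equation}
It remains to bound $h^2$. We first estimate $\Phi$, then cap $D$ and $W$ with terrestrial neutrinos, and finally bound the $^7$Be survival probability.

For $t>-2$, all matter with $X\geq0.34$ has $\hat q>0$. Distant matter therefore adds a uniform term $\Phi_0\geq0$. The Moon and the other planets are negligible. At $r\leq0.2R_\odot$, each shell of Table~\ref{sun} contributes at least what it would from its outer radius. With $GM_\odot u/R_\odot=1977$~eV and a Yukawa factor above 0.999, the sum gives
\begin{equation}
\Phi\geq1920\,h~\text{eV}\qquad(r\leq0.2R_\odot).\label{low}
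\end{equation}

For $t\leq0.985$, $\hat q$ increases outwards while the weight $1/\max(r,r')$ of the shell at $r'$ does not. By Chebyshev's integral inequality, replacing $\hat q$ by its mean $\hat q_\odot$ can only raise $\Phi$. In the rest of the window $\hat q\leq1.013\,\hat q_\odot$. The central escape speed then gives
\begin{equation}
\Phi-\Phi_0\leq1.03\times10^4\,\hat q_\odot~\text{eV}\qquad\text{everywhere}.\label{high}
\end{equation}

At the Earth, the Sun contributes between $8.16\,\hat q_\odot$ and $9.36\,\hat q_\odot$~eV, depending on $\lambda$ and the season. The core and mantle both have $|\hat q|\leq1.25\,\hat q_\odot$, the extreme case being iron at $t=-2$. The Earth's gravitational potential per atomic mass unit has magnitude 0.65~eV at the surface and 1.16~eV at the center \cite{PREM}. Hence
\begin{equation}
6.7\,\hat q_\odot~\text{eV}\leq\Phi-\Phi_0\leq10.9\,\hat q_\odot~\text{eV}\qquad\text{in the Earth}.\label{earth}
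\end{equation}
The same numbers show that the total variation of $\ln\Phi$ along a chord is below 0.2. At the surface, $\Phi$ changes by less than 5\% over a year.

Atmospheric neutrinos cap $D$, whatever the value of $W$. Suppose that $|D|\geq0.13$~peV throughout the Earth at all times, and take $E\geq25$~GeV, so that $\Delta\leq0.052$~peV. First set $w=0$. The $\mu\tau$ Bloch vector then precesses about a field of length at least $0.6|D|$. This field makes an angle $\beta$ with the flavor axis, where $\sin\beta\leq\Delta/|D|\leq0.4$. Since $|d\beta|\leq(0.4/0.6)|d\ln\Phi|$, the total variation of $\beta$ is below 0.134. The Bloch vector thus stays within $2\arcsin0.4+0.134$ of its initial direction, and the $\nu_\mu$ amplitude is at least $\cos0.479=0.887$.

Now restore $w$. The $\nu_e$ amplitude after a distance $x$ is at most $\|w\|x$. By Duhamel's formula it changes the $\nu_\mu$ amplitude by at most $\frac12\|w\|^2x^2\leq0.145$ across the Earth. For neutrinos and antineutrinos from any direction,
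\begin{equation}
P_{\mu\mu}\geq(0.887-0.145)^2>0.55\qquad(E\geq25~\text{GeV}).
\end{equation}
This would remove the deep minimum that IceCube DeepCore observes near 25~GeV \cite{IceCube}. Its steeply up-going tracks at 15--37~GeV number 425, which is 4\% below a standard fit in which two thirds of the events disappear \cite{CB}. Dedicated fits for $L_e-L_\mu$ and $L_e-L_\tau$ give $|D|<0.0092$~peV at 90\% confidence \cite{Garg}, fourteen times below our threshold. We reject the supposition, and Eqs.~(\ref{high}) and (\ref{earth}) give
\begin{equation}
|D|\leq\begin{cases}0.22~\text{peV}&\text{in the Earth},\\ 200~\text{peV}&\text{everywhere}.\end{cases}\label{Dcap}
\end{equation}

Accelerator neutrinos cap $W$. Along a shallow baseline $H$ is constant and commutes with the evolution matrix $S$. Let $\chi$ be the $\mu\tau$ part of $S\nu_e$ and $S_M$ the $\mu\tau$ block of $S$. The relation $HS=SH$ gives $(H_{ee}-M)\chi=S_{ee}w-S_Mw$. Unitarity gives $P_{\mu e}\leq\|\chi\|^2$, so
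\begin{equation}
P_{\mu e}\leq\left(\frac{0.32\,\Delta}{W-\Delta-|D|/2}\right)^2
\end{equation}
whenever the denominator is positive. If $W$ ever reached 4~peV at the surface, it would always exceed 3.8~peV. Then $P_{\mu e}$ would be below 0.031 above 1~GeV and below 0.01 above 1.5~GeV. NOvA, whose beam peaks at 1.8~GeV, records 169 $\nu_e$ candidates in its main samples over a background of 55 \cite{NOvA}. This agrees with the 125 signal events expected for the standard $P_{\mu e}\simeq0.05$. We conclude that
\begin{equation}
0\leq W<4~\text{peV}\qquad\text{at the Earth's surface}.\label{Wcap}
\end{equation}
The alternatives to Eqs.~(\ref{Dcap}) and (\ref{Wcap}) miss the data by far more than the experimental errors, so we assign these two caps no statistical uncertainty.

We now turn to the $^7$Be line at $E=0.862$~MeV and suppose that $h^2\geq4.9\times10^{-14}$. Equations~(\ref{WD}) and (\ref{low}) give $W-V_{CC}\geq140$~peV within $0.2R_\odot$. Since $W-V_{CC}$ and $D$ are both proportional to $\Phi$, Eq.~(\ref{Dcap}) implies $W\geq0.7|D|$ along the whole path. From here on all energies are in peV, so that $41.1\leq\Delta_s\leq45.9$ and $1334\leq|\Delta_a|\leq1509$.

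Let $\epsilon_1$ be the level of $H$ that corresponds to $\nu_1$ in vacuum. It is the lowest level for normal ordering and the middle one for inverted ordering. For $D=0$ and $W\geq0$, rank-one interlacing places it between $-\Delta_ss_{12}^2$ and $\Delta_sc_{12}^2$. Including $D$ moves it by at most $|D|/2$, so $|\epsilon_1|\leq134$.

For $|\epsilon|\leq150$ we have $|H_{bb}-\epsilon|\geq0.848|\Delta_a|$. We can therefore eliminate $\nu_b$ exactly, using the Schur complement
\begin{equation}
K_{ij}(\epsilon)=H_{ij}-\frac{H_{ib}H_{bj}}{H_{bb}-\epsilon},\qquad i,j\in\{e,a\}.
\end{equation}
In particular $K_{ee}=W-\Delta_as_{13}^2(\kappa+\epsilon)/(H_{bb}-\epsilon)$. From $|\kappa|\leq0.1|D|$, $|H_{ab}|\leq|D|/2+3.4$, and $18.2\leq H_{ea}\leq21.7$, we obtain
\begin{gather}
K_{ee}\geq W-5,\qquad K_{aa}\leq30+0.1|D|,\nonumber\\
17.5-0.091|D|\leq|K_{ea}|\leq41,\qquad\|dK/d\epsilon\|\leq0.05 .\label{K}
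\end{gather}

The matrix $H-\epsilon$ is congruent to $(K-\epsilon)\oplus(H_{bb}-\epsilon)$. The last entry is positive for normal ordering and negative for inverted ordering. In both cases, counting negative eigenvalues shows that $\epsilon_1$ is the lower eigenvalue of $K(\epsilon_1)$. The corresponding eigenvector is the $(e,a)$ part of the full one. At production $K_{ee}-K_{aa}\geq85$, so the $\nu_e$ fraction of this level is
\begin{equation}
p_\odot\leq\frac12\left(1-\frac{85}{\sqrt{85^2+82^2}}\right)<0.141 .\label{psun}
\end{equation}

This level never meets another. If $|D|\leq120$, the two eigenvalues of $K$ differ by at least $2|K_{ea}|>13$. If $|D|>120$, they differ by at least $K_{ee}-K_{aa}\geq0.6|D|-35>37$. By the last bound in Eq.~(\ref{K}), $K(\epsilon)-\epsilon$ is nonsingular for $\epsilon_1<\epsilon\leq\epsilon_1+12$, so the gap above $\epsilon_1$ exceeds 12. Where $W>300$, interlacing with the $(e,b)$ block of $H$ puts the next level above 250, and the gap exceeds 116. For inverted ordering the remaining level lies below $H_{bb}<-1200$.

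The gradient of $H$ due to the Sun is at most $(W+|D|/2+8)/(0.1R_\odot)$, where the last term allows for $V_{CC}$ and $(0.1R_\odot)^{-1}=2.84\times10^{-3}$. Equations~(\ref{high}), (\ref{earth}), and (\ref{Wcap}) give $W<6200$. The gradient divided by the squared gap is then below 0.01 in both ranges of $W$, and the Earth's field gives a smaller value. Propagation in this level is adiabatic, with transition probabilities of order $10^{-4}$ or less.

At the Earth the potentials are small and the usual two-flavor reduction applies \cite{Coloma}. The $\nu_e$ fraction of the level is $p_\oplus=c_{13}^2\cos^2\theta_m$, where
\begin{equation}
\tan2\theta_m=\frac{\Delta_s\sin2\theta_{12}}{\Delta_s\cos2\theta_{12}-c_{13}^2W}.
\end{equation}
Equations~(\ref{ranges}) and (\ref{Wcap}) make this at least 0.604. Corrections from $D$ and $W/\Delta_a$ are below $10^{-3}$, so $p_\oplus>0.60$.

Interference between levels averages out over the production region. A neutrino outside the $\epsilon_1$ level is detected as $\nu_e$ with probability at most $1-p_\oplus$, however the other two levels mix. Thus
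\begin{equation}
P_{ee}\leq p_\odot p_\oplus+(1-p_\odot)(1-p_\oplus)<0.429 .
\end{equation}
Neutrinos made beyond $0.2R_\odot$ add at most 0.006, and regeneration in the Earth is of order $V_{CC}/\Delta_s\simeq0.003$. Our supposition therefore predicts $P_{ee}<0.44$.

Borexino measures $P_{ee}=0.53\pm0.05$ for this line \cite{Borexino}. That value uses the high-metallicity solar flux, and the low-metallicity flux would raise it. The one-sided 95\% lower limit is 0.448, so throughout the window
\begin{equation}
h^2<4.9\times10^{-14}\quad(95\%\text{-confidence}).\label{hlimit}
\end{equation}

\textit{Results} - Equation~(\ref{outside}) covers the charge ratios outside the window, and Eqs.~(\ref{inside}) and (\ref{hlimit}) cover those inside. Each ratio uses only one 95\% constraint, so no confidence is lost in joining them. For all charges in the model and all $\lambda\geq10$~AU,
\begin{equation}
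|\eta_{\odot,Be-Al}|\leq3.0\times10^{-15}\quad(95\%\text{-confidence}).\label{main}
\end{equation}
This is 70 times smaller than the limit of Ref.~\cite{Ross}.

The argument extends to any two neutral materials, since $\hat q=(h-n)Z/\mu+nB/\mu$, where $Z$ is the number of protons. Outside the window, the endpoint values at $t_1$ give $|(h-n)\hat q_\odot|\leq24\,\eta_{\oplus,Ti-Pt}$ and $|n\hat q_\odot|\leq440\,\eta_{\oplus,Ti-Pt}$. Inside it, these two quantities are at most $1.7h^2$ and $1.1h^2$. At the same confidence,
\begin{equation}
|\eta_\odot|\leq\left(1.1\left|\Delta\frac Z\mu\right|+20\left|\Delta\frac B\mu\right|\right)\times10^{-13},
\end{equation}
where $\Delta$ now denotes the difference between the materials. Treating the Earth as 32\% iron, and its mantle and the Moon as silica \cite{DV}, gives differences of 0.011 and $2\times10^{-4}$. The vector contribution to the Earth--Moon parameter is then below $2\times10^{-15}$, less than a tenth of the $1\sigma$ uncertainty of Ref.~\cite{LLR}.

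Dedicated fits remain stronger for the individual models they treat. For $L_e-\frac12(L_\mu+L_\tau)$, the gauge coupling limit of $9.8\times10^{-27}$ \cite{Coloma} corresponds to $h^2<1.3\times10^{-15}$. Equation~(\ref{hlimit}) is about 40 times weaker, because it takes the worst case over all charges and all parameters in Eq.~(\ref{ranges}).

\textit{Conclusion} - A long-range gauge force cannot escape detection by leaving the Earth neutral, since it must then act on hydrogen and hence on neutrino flavor. For a single unscreened vector boson, this lowers the allowed EP violation towards the Sun by nearly two orders of magnitude.

Equation~(\ref{main}) is not model-independent. It does not cover cancellations among several bosons. Nor does it cover scalars, whose couplings obey no anomaly condition. The measurement of Ref.~\cite{Ross} remains the best Be--Al limit towards the Sun that is free of such assumptions. A future signal between the two limits would point to a force outside the class considered here.

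\textit{Data Availability} - No new data were taken and no simulations were run. The inputs are published values, and the calculations are given in the text.

\begin{thebibliography}{99}
\bibitem{Microscope} P. Touboul \textit{et al.}, Phys. Rev. Lett. \textbf{129}, 121102 (2022).
\bibitem{LLR} L. Biskupek, J. M\"uller, and J.-M. Torre, Universe \textbf{7}, 34 (2021).
\bibitem{Ke} J. Ke, J. Luo, Q. Li, Y.-J. Tan, and C.-G. Shao, arXiv:2609.15303.
\bibitem{Ross} M. P. Ross, E. A. Shaw, C. Gettings, S. K. Apple, I. A. Paulson, and J. H. Gundlach, arXiv:2602.02815.
\bibitem{Wagner} T. A. Wagner, S. Schlamminger, J. H. Gundlach, and E. G. Adelberger, Class. Quantum Grav. \textbf{29}, 184002 (2012).
\bibitem{JM} A. S. Joshipura and S. Mohanty, Phys. Lett. B \textbf{584}, 103 (2004).
\bibitem{GM} J. A. Grifols and E. Mass\'o, Phys. Lett. B \textbf{579}, 123 (2004).
\bibitem{GG} M. C. Gonzalez-Garcia, P. C. de Holanda, E. Mass\'o, and R. Zukanovich Funchal, JCAP \textbf{01}, 005 (2007).
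\bibitem{BDJ} A. Bandyopadhyay, A. Dighe, and A. S. Joshipura, Phys. Rev. D \textbf{75}, 093005 (2007).
\bibitem{Garg} G. Garg, J. Krishnamoorthi, A. Kumar, and S. K. Agarwalla, arXiv:2601.01220.
\bibitem{CB} D. F. Cardenas and M. Bustamante, arXiv:2611.14642.
\bibitem{Coloma} P. Coloma, M. C. Gonzalez-Garcia, and M. Maltoni, JHEP \textbf{01}, 114 (2021), arXiv:2009.14220.
\bibitem{Fayet90} P. Fayet, Nucl. Phys. B \textbf{347}, 743 (1990).
\bibitem{Costa} M. Costa, A. Shkerin, and A. Thomlinson, arXiv:2611.34838.
\bibitem{DLP} J. A. Dror, R. Lasenby, and M. Pospelov, Phys. Rev. Lett. \textbf{119}, 141803 (2017), arXiv:1705.06726, Eq.~(8).
\bibitem{Dror} J. A. Dror, Phys. Rev. D \textbf{101}, 095013 (2020).
\bibitem{Fayet19} P. Fayet, Phys. Rev. D \textbf{99}, 055043 (2019), arXiv:1809.04991, Tables I--III.
\bibitem{SSM} J. N. Bahcall, A. M. Serenelli, and S. Basu, Astrophys. J. \textbf{621}, L85 (2005).
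\bibitem{JUNO} JUNO Collaboration, arXiv:2511.14593.
\bibitem{NuFIT} I. Esteban \textit{et al.}, JHEP \textbf{12}, 216 (2024).
\bibitem{Fayet25} P. Fayet, arXiv:2507.02723.
\bibitem{PREM} A. M. Dziewonski and D. L. Anderson, Phys. Earth Planet. Inter. \textbf{25}, 297 (1981).
\bibitem{IceCube} IceCube Collaboration, Phys. Rev. D \textbf{108}, 012014 (2023), arXiv:2304.12236.
\bibitem{NOvA} NOvA Collaboration, arXiv:2509.04361, Table II.
\bibitem{Borexino} Borexino Collaboration, Nature \textbf{562}, 505 (2018).
\bibitem{DV} T. Damour and D. Vokrouhlick\'y, Phys. Rev. D \textbf{53}, 4177 (1996).
\end{thebibliography}

\end{document}
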